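# Chiral mixing and spectral bounds for scalar hadrons in the Coulomb gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meson–tetra-quark mixing in the Coulomb gauge model is treated with chiral symmetry intact. The leading mixing element between a $q\bar q$ meson and any two-meson state is reduced to a single gradient formula, valid for all quark masses, spins and momenta. It has no adjustable parameter, displays the Adler zero, and obeys a bound summed over a complete tower of final states. The linear sigma model formula for the $f_0\to\pi\pi$ width becomes an upper bound, with a decay constant defined by the scalar's wave function. For the $q\bar q$ masses we prove $M_{0^{++}}<M_{1^{++}}<M_{1^{+-}}$ at every radial level, together with an interval inequality. For massless quarks and linear confinement with string tension $\kappa$, the lightest scalar satisfies $M^2<\pi\kappa$. This places it below 752 MeV before any mixing.

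## Introduction

The proportions of $q\bar q$ and $q\bar qq\bar q$ in the isoscalar $0^{++}$ states remain unsettled. Cotanch, General, Wang and Llanes-Estrada [1,2] computed the mixing of these sectors in the Coulomb gauge (CG) model. Their calculation neglects chiral symmetry, adjusts a wave function parameter $\alpha_I$, and gives no widths. They left a chirally symmetric treatment, based on the random phase approximation (RPA), to future work.

Parts of such a treatment exist. The RPA equations have been solved numerically [3,4], and the model has been bosonized to quadratic order [5]. Ward identities establish the soft pion theorems in ladder models [6,7], and the RPA decay amplitude and its Adler zero are known in two dimensions [8]. In a covariant setting, Santowsky et al. [9] found a mixed scalar at $456\pm24$ MeV. They inserted the coupling between the two sectors by hand and obtained a width from a separate $q\bar q$ equation.

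Here the mixing is derived from the CG Hamiltonian for hard as well as soft mesons. The main results are the identity (13), the bounds (15)–(18) on mixing and widths, and the mass inequalities (21), (22) and (26). To our knowledge they are new. The next section sets up the model, and the following one derives these results and compares them with Ref. [1].

## Coulomb gauge model

Only the color Coulomb interaction contributes to the mixing in Ref. [1], so we use the quark sector

$$H=\int d\mathbf x\,\Psi^\dagger h\Psi-\frac12\int d\mathbf x\,d\mathbf y\,\rho^a(\mathbf x)\hat V(|\mathbf x-\mathbf y|)\rho^a(\mathbf y).\tag{1}$$

Here $h=\boldsymbol\alpha\cdot\mathbf k+\beta m$, $\rho^a=\Psi^\dagger T^a\Psi$, and there are $N$ colors. Let $v$ be the Fourier transform of $-C_F\hat V$. For the Cornell potential $\hat V=\sigma r-\alpha_s/r$, with an ultraviolet regulator $\Lambda$,

$$v(p)=\frac{8\pi\kappa}{p^4}+\frac{4\pi C_F\alpha_s}{p^2}\,e^{-p^2/\Lambda^2},\qquad \kappa=C_F\sigma .\tag{2}$$

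The value $\sigma=0.135$ GeV$^2$ of Ref. [1] gives $\kappa=0.18$ GeV$^2$. Except in the derivation of Eq. (26), we need only that $v$ is a positive superposition of Gaussians $e^{-\tau p^2}$, as Eq. (2) is.

Write $\int_k=\int d^3k/(2\pi)^3$. A one-body operator of definite momentum is a matrix function $X(\mathbf k)$, each quark line carrying $\mathbf k$ plus a fixed shift. A prime replaces $\mathbf k$ by $\mathbf q$. With $v=v(|\mathbf k-\mathbf q|)$, define

$$\Delta X=X-X',\qquad DX=\int_q v\,\Delta X,\qquad \langle X,Y\rangle=\int_k{\rm tr}\,X^\dagger Y,\tag{3}$$

and $|X|^2={\rm tr}\,X^\dagger X$. The integral in $D$ is a principal value.

Consider a Slater determinant with the same projector $\Pi$ onto occupied states for each color. Its direct energy vanishes because ${\rm tr}\,T^a=0$. Its exchange energy per color is $\frac12\int_pv(p)\,{\rm Tr}[\Pi e^{i\mathbf p\cdot\mathbf x}(1-\Pi)e^{-i\mathbf p\cdot\mathbf x}]$. Hence $\langle H\rangle=N\mathcal E$, where

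$$\mathcal E={\rm Tr}\,h\Pi+\tfrac12{\rm Tr}\,\Pi D\Pi .$$

The BCS vacuum is $\Pi_0=(1-\Gamma)/2$, with

$$\Gamma=s\beta+c\,\boldsymbol\alpha\cdot\hat{\mathbf k},\qquad s=\sin\phi(k),\quad c=\cos\phi(k)$$

for each flavor. Stationarity requires $h-\frac12D\Gamma=e\Gamma$ for some scalar function $e(k)$. With $L=D+2e$, this gap equation and its $\beta$ component are

$$L\Gamma=2h,\qquad Ls=2m.\tag{4}$$

We work on the standard nodeless solution [3,10], which has $s>0$, and $c>0$ for $k>0$. Its existence is taken as part of the model, as are the usual smoothness and decay of it and of the meson wave functions. For massless quarks and a linear potential, $\phi$ falls as $k^{-5}$.

Equation (4) gives $L(s\Phi)=2m\Phi+\int_qv\,s'\Delta\Phi$ for any $\Phi$. Symmetrizing in $\mathbf k$ and $\mathbf q$,

$$\langle s\Phi,Ls\Phi\rangle=2m\int_ks|\Phi|^2+\frac12\int_{k,q}v\,ss'|\Delta\Phi|^2\ \ge0 .\tag{5}$$

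This is the familiar ground state representation of a nonlocal operator [11].

Now put $\Pi=\Pi_0+Q$. As in Ref. [12], the projector condition $Q^2=\frac12\{\Gamma,Q\}$ turns the linear term ${\rm Tr}\,e\Gamma Q$ of the energy into ${\rm Tr}\,eQ^2$. Therefore, exactly,

$$\mathcal E-\mathcal E_0=\tfrac12{\rm Tr}\,Q\mathcal LQ,\qquad \mathcal L=D+e_i+e_j=\tfrac12(L_i+L_j).\tag{6}$$

The subscripts specify the flavor and momentum of the two quark lines of $Q$.

Call an operator *even* if it commutes with $\Gamma$ and *odd* if it anticommutes with $\Gamma$. Let $z$ map negative to positive energy states, and take the occupied states to be the columns of $\binom{z}{\sqrt{1-z^\dagger z}}$. These are Holstein–Primakoff coordinates [13]. The kinetic term is $iN\,{\rm Tr}\,z^\dagger\dot z$ up to a total derivative. In terms of the odd operator $W=z+z^\dagger$,

$$Q=W\sqrt{1-W^2}+\Gamma W^2,\qquad
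\mathcal E-\mathcal E_0=\tfrac12{\rm Tr}\,W\mathcal LW+{\rm Tr}\,\Gamma W^2\mathcal LW+O(W^4).\tag{7}$$

The quadratic term defines the RPA. Its modes of energy $\omega_A>0$ satisfy

$$\mathcal LW_A=\omega_A\Gamma W_A+R_A,\qquad \langle W_A,\Gamma W_{A'}\rangle=\delta_{AA'},\tag{8}$$

where $R_A$ denotes the even part of $\mathcal LW_A$.

In a volume $V$, substitute $W=(NV)^{-1/2}\sum_A(a_AW_A+{\rm h.c.})$. The cubic term of Eq. (7) is then the leading mixing between a meson and a singlet-singlet tetra-quark state. For flavors $A=i\bar l$, $B=i\bar j$ and $C=j\bar l$, its matrix element is $\mathcal A/\sqrt{NV}$, with

$$\mathcal A=\langle R_A,\Gamma W_BW_C\rangle+\langle W_A,\;R_B\Gamma W_C+W_B\Gamma R_C\rangle .\tag{9}$$

The term with $B\leftrightarrow C$ is added when flavor permits. If the backward RPA amplitudes are discarded, $W_BW_C$ vanishes and the other two terms become the two mixing diagrams of Ref. [1].

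## Application to scalar hadrons

Reference [1] starts from $n\bar n$ and $s\bar s$ scalars at 848 and 1297 MeV. Mixing with four Gaussian tetra-quark states lowers them to 783 and 1026 MeV. We treat in turn the mixing elements, the widths and the $q\bar q$ masses.

*Mixing element.* Let $s$ and $m$ refer to the line $j$ of the annihilated pair, and set $\Phi_B=W_B/s$, $\Phi_C=W_C/s$. The even part of $\beta$ is $s\Gamma$, so $\beta/s=\Gamma+Y$ with $Y$ odd. The derivation rests on the auxiliary amplitude

$$X=s\,\Phi_B\beta\Phi_C=-\Gamma W_BW_C+W_BYW_C,\tag{10}$$

whose two terms are even and odd, respectively. We evaluate $\langle W_A,\mathcal LX\rangle$ in two ways.

First let $\mathcal L$ act on $X$. Use

$$\Phi_B'\beta\Phi_C'=\Phi_B'\beta\Phi_C+\Phi_B\beta\Phi_C'-\Phi_B\beta\Phi_C+\Delta\Phi_B\,\beta\,\Delta\Phi_C$$

and $e_i+e_l=(e_i+e_j)+(e_j+e_l)-2e_j$. The terms proportional to $\Phi_B\beta\Phi_C$ that are not absorbed in $\mathcal LW_B$ or $\mathcal LW_C$ have coefficient $-L_js=-2m$. Thus

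$$\mathcal LX=(\mathcal LW_B)(\Gamma+Y)W_C+W_B(\Gamma+Y)(\mathcal LW_C)-G,$$

$$G=2m\,\Phi_B\beta\Phi_C+\int_qv\,s'\,\Delta\Phi_B\,\beta\,\Delta\Phi_C .$$

Only the odd part pairs with $W_A$. Inserting Eq. (8) and writing $S=\langle W_A,\Gamma W_BYW_C\rangle$,

$$\langle W_A,\mathcal LX\rangle=(\omega_B+\omega_C)S+\langle W_A,R_B\Gamma W_C+W_B\Gamma R_C\rangle-\langle W_A,G\rangle .\tag{11}$$

Next let $\mathcal L$ act on $W_A$. Equations (8) and (10) give

$$\langle W_A,\mathcal LX\rangle=\omega_AS-\langle R_A,\Gamma W_BW_C\rangle .\tag{12}$$

Equating the two expressions collects exactly the three terms of Eq. (9). For all masses, spins and momenta,

$$\boxed{\begin{aligned}\mathcal A&=\mathcal M+(\omega_A-\omega_B-\omega_C)\,S,\\[2pt]
\mathcal M&=2m\int_k{\rm tr}\big[W_A^\dagger\Phi_B\beta\Phi_C\big]+\int_{k,q}v\,s'\,{\rm tr}\big[W_A^\dagger\,\Delta\Phi_B\,\beta\,\Delta\Phi_C\big].\end{aligned}}\tag{13}$$

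On the energy shell, $\mathcal A=\mathcal M$. Off shell, the last term is removed for any chosen set of states by the unitary transformation $H\to e^THe^{-T}$, with

$$T=(NV)^{-1/2}\sum S\,a_A^\dagger a_Ba_C-{\rm h.c.}$$

Indeed, the commutator of $T$ with the RPA Hamiltonian is minus that term, and all other changes are of order $1/N$. We may therefore take $\mathcal M$ as the mixing element.

The two differences in Eq. (13) make the integral absolutely convergent at $\mathbf q=\mathbf k$, despite the $1/p^4$ kernel. The pair is annihilated by the scalar matrix $\beta$, although the interaction in Eq. (1) is a time-like vector. This is the Dirac structure postulated in the ${}^3P_0$ model [14].

For $m=0$, the Goldstone mode at rest is proportional to $s\,i\beta\gamma_5$. Its $\Phi$ is constant, so the integrand of $\mathcal M$ vanishes identically. The Adler zero thus holds for each parent state separately and survives truncation of the basis. The overlap $S$ has no such zero in general. Merely inserting RPA states into an off-shell mixing matrix would therefore not give this property.

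*Bounds on the mixing.* Take $A$ at rest and let $B$ and $C$ have momenta $\pm\mathbf P$. With $\|\cdot\|$ the matrix operator norm, define

$$\zeta=\sup_{\mathbf k}\frac{\|W_A(\mathbf k)\|}{s_j(|\mathbf k-\mathbf P|)} .\tag{14}$$

This number involves only the parent wave function and the gap angle. It is finite whenever $W_A$ falls at least as fast as $s_j$. From Eq. (13),

$$|\mathcal M|\le\zeta\Big[2m\int_ks|\Phi_B||\Phi_C|+\int_{k,q}v\,ss'|\Delta\Phi_B||\Delta\Phi_C|\Big].$$

The Cauchy–Schwarz inequality and Eq. (5) then give

$$|\mathcal M|^2\le4\zeta^2\,\langle W_B,L_jW_B\rangle\,\langle W_C,L_jW_C\rangle .$$

Every $L_i$ is nonnegative, so $L_j\le2\mathcal L$ by Eq. (6). Hence $|\mathcal M|^2\le16\zeta^2\omega_B\langle W_C,\mathcal LW_C\rangle$. This estimate did not use the equation of motion of $W_C$, so it holds for any superposition of modes. By Eq. (8), the modes $W_C/\sqrt{\omega_C}$ are orthonormal for $\langle\cdot,\mathcal L\,\cdot\rangle$. Bessel's inequality gives

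$$\boxed{\ \sum_C\frac{|\mathcal M_{ABC}|^2}{\omega_C}\le16\,\zeta^2\,\omega_B\ }\tag{15}$$

where the sum covers all spins and radial excitations of $C$ at fixed $\mathbf P$.

The constant improves for mesons made of equal-mass quarks. Charge conjugation interchanges their two lines, so an eigenstate has $\langle W,L_iW\rangle=\langle W,L_jW\rangle=\omega$. For two such mesons,

$$|\mathcal M|\le2\zeta\sqrt{\omega_B\omega_C}.\tag{16}$$

Unlike a soft pion theorem, these inequalities have no remainder and hold at every momentum.

*Widths.* At leading order in $1/N$ the widths follow from the golden rule. Let $M$ be the scalar mass, $P$ the decay momentum fixed by $2\omega(P)=M$, and $\omega'=|d\omega/dP|$. It is convenient to replace $\zeta$ by the energy scale

$$F^2=\frac{N}{4M\zeta^2}.$$

For $n\bar n\to\pi^a\pi^b$ the flavor trace is $\delta^{ab}/\sqrt2$. The two orderings of the pions are equal by rotational invariance, so the matrix element is $\sqrt2\,\delta^{ab}\mathcal M/\sqrt{NV}$. Sum over isospin, include $\frac12$ for identical particles, and use $|\mathcal M|\le\zeta M$ from Eq. (16):

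$$\boxed{\ \Gamma_{\pi\pi}=\frac{3P^2|\mathcal M|^2}{2\pi N\omega'}\ \le\ \frac{3MP^2}{8\pi F^2\omega'}\ }\tag{17}$$

For $s\bar s\to K\bar K$ there are two charge channels with one ordering each. Equation (15) gives $|\mathcal M|\le2\zeta M$, so

$$\Gamma_{K\bar K}=\frac{P^2|\mathcal M|^2}{\pi N\omega'}\ \le\ \frac{MP^2}{\pi F^2\omega'} .\tag{18}$$

Both results hold for every radial excitation.

For $\omega=P$, the right side of Eq. (17) is $3M^3/(32\pi F^2)$, the width in the linear sigma model. The normalization of $F$ agrees with that model as well. A canonical field $\chi$ that rescales $s$ by $1+\chi/F$ has $W=-s\beta\chi/2F$, which corresponds to $\|W_A\|/s=\sqrt{N/(4MF^2)}$. The sigma model formula is thus an upper bound when $F$ is defined through Eq. (14).

*Ordering of the $q\bar q$ masses.* Take equal quark masses and zero total momentum. The $0^{++}$, $1^{++}$ and $1^{+-}$ amplitudes have the form $W=(f+g\Gamma)\Theta$, with radial functions $f$ and $g$. For a real unit polarization $\boldsymbol\epsilon$, the matrices are respectively

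$$\Theta=c\beta-s\,\boldsymbol\alpha\cdot\hat{\mathbf k},\qquad
\sqrt{\tfrac32}\;\boldsymbol\alpha\cdot(\hat{\mathbf k}\times\boldsymbol\epsilon),\qquad
\sqrt3\,(\hat{\mathbf k}\cdot\boldsymbol\epsilon)\,i\beta\gamma_5 .$$

The operator $L$ acts separately on each Dirac component and each partial wave. Call its radial restrictions $L_S$, $L_P$ and $L_D$. The angular content of the three channels is as follows.

- For $0^{++}$, $\Gamma\Theta=\boldsymbol\alpha\cdot\hat{\mathbf k}\,\beta$ is a pure P wave. The matrix $\Theta$ is $s$ times a P wave plus $c$ times an S wave.
- For $1^{++}$, $\Theta$ is a pure P wave. The matrix $\Gamma\Theta$ is $s$ times a P wave plus $c$ times a term with angular dependence $\boldsymbol\epsilon-\hat{\mathbf k}(\hat{\mathbf k}\cdot\boldsymbol\epsilon)$. This has mean $\frac23\boldsymbol\epsilon$ and mean square $\frac23$, so its D-wave fraction is $\frac13$.
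- For $1^{+-}$ the same holds with angular dependence $\hat{\mathbf k}(\hat{\mathbf k}\cdot\boldsymbol\epsilon)$. This has mean $\frac13\boldsymbol\epsilon$ and mean square $\frac13$, so its D-wave fraction is $\frac23$.

Let $u$ be the radial function multiplying the pure P wave, and $w$ the other one. In all three channels Eq. (8) becomes

$$L_Pu=Mw,\qquad K_tw=Mu,\qquad K_t=sL_Ps+cL_Sc+t\,c(L_D-L_S)c,\tag{19}$$

with $t=0,\frac13,\frac23$. The squared masses are the eigenvalues of $L_P^{1/2}K_tL_P^{1/2}$, which is affine in $t$.

With $x=\hat{\mathbf k}\cdot\hat{\mathbf q}$, we have $1-P_2(x)=\frac32(1-x^2)$, and so

$$\langle w,(L_D-L_S)w\rangle=\frac32\int_{k,q}v\,(1-x^2)\,w(k)w(q).\tag{20}$$

For a Gaussian kernel, write $v=e^{-\tau k^2}e^{-\tau q^2}e^{2\tau kqx}$ and expand the last factor. Odd powers of $x$ integrate to zero. What remains is a sum of the squares $\big(\int_kk^{2n}e^{-\tau k^2}w\big)^2$ with positive coefficients. These all vanish only if $w=0$, by completeness of the oscillator functions. Thus $L_D-L_S$ is strictly positive, and the same holds for a positive superposition of Gaussians.

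The min–max principle now gives, at every radial level $n$,

$$\boxed{\ M_n(0^{++})<M_n(1^{++})<M_n(1^{+-})\ }\tag{21}$$

The sum of the lowest $r$ eigenvalues is the minimum of the trace over $r$-dimensional subspaces [15]. It is therefore concave in $t$. Since $\frac13$ is the midpoint of $0$ and $\frac23$, for every $r$

$$\boxed{\ \sum_{n\le r}M_n^2(0^{++})\le\sum_{n\le r}\Big[2M_n^2(1^{++})-M_n^2(1^{+-})\Big]\ }\tag{22}$$

This is a nonperturbative form of the Landé interval rule. It applies to both $n\bar n$ and $s\bar s$, for any $\kappa$ and $\alpha_s$.

*The lightest scalar.* Now set $m=0$ and $\alpha_s=0$. The variational principle for Eq. (19) states that the lowest mass obeys

$$M^2\le\frac{\langle u,L_Pu\rangle\,\langle w,K_0w\rangle}{\langle u,w\rangle^2}\tag{23}$$

for any real $u$ and $w$. We choose a dilatation of the vacuum, as in the scaling approach to nuclear breathing modes [16]:

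$$w=-k\frac{d\phi}{dk},\qquad u=ks .$$

Let $d=\mathbf k\cdot\nabla_k$. For the linear kernel, $D$ is homogeneous of degree $-1$ in $k$, so $Dd=(d+1)D$. Applying this to $D\Gamma=2h-2e\Gamma$ and using $dh=h$,

$$L(d\Gamma)=4h-2(de+e)\Gamma .$$

For the scalar matrix $\Theta$ we have $d\Gamma=-w\Theta$, ${\rm tr}\,\Theta\Gamma=0$ and $\frac14{\rm tr}\,\Theta h=-ks$. Projection on $\Theta$ therefore gives $K_0w=4u$. An integration by parts gives

$$\langle u,w\rangle=\int_kk^2\frac{dc}{dk}=4\int_kk(1-c).$$

Next apply Eq. (5) to the three components of $\Phi=\mathbf k$. The factor $|\mathbf k-\mathbf q|^2$ converts the confining kernel into a Coulomb kernel:

$$\langle u,L_Pu\rangle=\kappa\int_{k,q}\frac{4\pi\,ss'}{|\mathbf k-\mathbf q|^2}=\kappa\int d^3x\,\frac{|\tilde s(\mathbf x)|^2}{|\mathbf x|},\tag{24}$$

where $\tilde s$ is the Fourier transform of $s$. Kato's inequality [17] states that $|\mathbf x|^{-1}\le\frac\pi2|\mathbf k|$ as operators in three dimensions. Equation (23) becomes

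$$M^2\le\frac{\langle u,L_Pu\rangle}{\int_kk(1-c)}\le\frac{\pi\kappa}{2}\,\frac{\int_kk\,s^2}{\int_kk(1-c)} .\tag{25}$$

Finally, $s^2=(1+c)(1-c)<2(1-c)$, and the gap angle drops out:

$$\boxed{\ M^2<\pi\kappa,\qquad\text{so that}\quad M<752\ {\rm MeV}\ \ \text{for}\ \ \kappa=0.18\ {\rm GeV}^2 .\ }\tag{26}$$

These upper bounds survive the diagonalization of any finite Hermitian mixing matrix whose $q\bar q$ block contains the RPA masses. By the min–max principle, its $n$th eigenvalue cannot exceed the $n$th eigenvalue of that block. The choice of tetra-quark states and of $\alpha_I$ is immaterial.

**Table 1.** Comparison with Ref. [1].

| Quantity | Ref. [1] | This work | Conditions |
|---|---|---|---|
| Mixing element | two diagrams, adjusted $\alpha_I$ | Eqs. (13), (15), with Adler zero | any masses and momenta |
| Widths | not calculated | Eqs. (17), (18) | leading order in $1/N$ |
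| Radial scalar levels | not calculated | Eqs. (21), (22) | equal quark masses |
| Lightest $n\bar n$ mass | 848 MeV | below 752 MeV | $m=0$, $\alpha_s=0$ |
| Lowest mixed mass | 783 MeV | below 752 MeV for any basis | $m=0$, $\alpha_s=0$ |

The last two rows of Table 1 refer to the chiral limit, so they do not by themselves contradict Ref. [1]. They show that chiral symmetry and linear confinement force a light scalar without help from tetra-quark states.

Published numerical solutions in the same limit [4] give lowest $0^{++}$, $1^{++}$ and $1^{+-}$ masses of about $1.5$, $2.2$ and $2.7$ in units of $\sqrt\kappa$. The first is to be compared with $\sqrt\pi\approx1.77$, and the three together satisfy Eq. (22) with little room to spare.

## Summary and conclusions

We have obtained the chirally symmetric meson–tetra-quark mixing element of the CG model in a closed form valid at all momenta. It replaces the two diagrams of Ref. [1], retains the Adler zero in any truncated basis, and yields upper bounds on the mixing strength and on the scalar widths. Each $q\bar q$ scalar lies below its axial partners, and in the chiral limit with linear confinement the lightest lies below $\sqrt{\pi\kappa}$.

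The results concern the RPA masses and the mixing at leading order in $1/N$, without transverse gluons. They do not locate the physical $f_0(500)$ pole, which also requires $\pi\pi$ rescattering. We have not evaluated $\mathcal M$ or $F$ numerically, and the width bounds may be loose when the gap function is much narrower than the scalar wave function. Equation (13) reduces that evaluation to convergent integrals over RPA amplitudes.
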